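\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newcommand\GreenH{\mathcal{H}}
\newcommand\GreenD{\mathcal{D}}
\newcommand\trop{\mathbb{T}}
\newcommand\ft{\mathbb{FT}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Tropical matrix groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Izhakian, Johnson and
Kambites that a maximal group of real tropical matrices of rank $k$ is the
direct product of $\mathbb{R}$ with a subgroup of $S_k$. An explicit average
rescales the generators of any tropical polytope so that each automorphism
permutes them, up to one common scalar. The direct product and a common
eigenvector can then be read off, in every rank. We also obtain the canonical
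embedding of a full rank maximal subgroup into the monomial matrices from a
single matrix inequality.
\end{abstract}

\maketitle

\section{Introduction}

In tropical algebra, the sum of two real numbers is their maximum and their
product is their ordinary sum. With these operations the real $n \times n$
matrices form a multiplicative semigroup $M_n(\ft)$; the book
\cite{Butkovic10} describes their theory and applications. Each idempotent $E$
of this semigroup is the identity element of one maximal subgroup, its
\emph{$\GreenH$-class} $H_E$, and every group of real tropical matrices lies
in some $H_E$.

Izhakian, Johnson and Kambites \cite{IJK12} determined the structure of these
groups. They proved that $H_E$ is the automorphism group of the column space
of $E$, and that if $E$ has rank $k$ then $H_E \cong \mathbb{R} \times \Sigma$
for a subgroup $\Sigma$ of the symmetric group $S_k$. In this paper we give a
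simpler proof. It is well known that an automorphism of a tropical polytope
permutes a minimal generating set up to scalars, one scalar for each generator.
We write down a \emph{height} function on the polytope which every automorphism
shifts by a constant. Once the generators are placed at height $0$, the scalars
are forced to be equal, and the theorem follows.

Four sections follow this one. Section~\ref{sec_prelim} fixes the notation.
Section~\ref{sec_height} contains the height argument, and
Section~\ref{sec_main} translates it into matrices to give the main result,
Theorem~\ref{thm_main}. This proof quotes no outside results.
Section~\ref{sec_full}, which is not needed for the main result, recovers the
description in \cite{IJK12} of a full rank maximal subgroup as the group of
monomial matrices commuting with its identity element.

The proof in \cite{IJK12} first reduces to full rank, using Green's
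$\GreenD$-relation, tropical spectral theory and the dimension theory of
projective polytopes \cite{IJK16}. It passes to monomial matrices by studying
the boundary of the column space, splits the group by means of two lemmas on
cycle means, and finds a common eigenvector with a fixed point theorem.
Shitov \cite{Shitov12} showed by a short induction that every group of tropical
matrices has a faithful monomial representation; he does not address the
splitting. The closest proof to ours is due to Aird
\cite[Sections 3--5]{Aird25}, who treats arbitrary polytopes and allows the
entry $-\infty$. It replaces the topology by the uniqueness of minimal
generating sets. It retains a reduction to full rank through the
$\GreenD$-relation and the two lemmas on cycle means, and it constructs a
common eigenvector by a further recursive argument. Jun, Mincheva and Tolliver
\cite[Theorem C]{JMT24} work directly with the generators of a module, as we
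do, and describe its automorphism group as a semidirect product for a wider
class of modules.

Of the ingredients listed above we keep only the uniqueness of minimal
generating sets, which we prove. The simplification comes from normalising
first. Aird reaches a comparable normalisation \cite[Corollary 5.6]{Aird25} as
a consequence of the direct product and the common eigenvector. Here it is
given in advance by the formula \eqref{eq_height} and yields both of them, with
no rank reduction and no spectral theory. Averaging is of course a standard
device for finite group actions, and the sum of the scalars attached to an
automorphism already occurs in \cite[Lemma 7.7]{IJK12}. What we have not found
in earlier work is the height function, and the commutation argument in
Theorem~\ref{thm_units}.

Two further questions lie outside the theorem considered here. The finite
groups $\Sigma$ which can occur are identified in the later journal version
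\cite{IJK18} of \cite{IJK12}, with a proof corrected in \cite{Aird25}. The
latter paper also classifies the maximal subgroups when $-\infty$ is allowed
as an entry. In that setting heights need not be finite, and the groups need
not have the form $\mathbb{R} \times \Sigma$.

\section{Preliminaries}\label{sec_prelim}

Let $\ft$ denote $\mathbb{R}$ with the operations $a \oplus b = \max(a,b)$ and
$a \otimes b = a+b$, and let $\trop = \ft \cup \{-\infty\}$. The symbols $+$,
$-$ and $\sum$, and fractions, always have their classical meaning. Matrix
products are tropical, so that $(AB)_{i,j} = \max_p (A_{i,p} + B_{p,j})$, and
$A_i$ is the $i$th column of $A$. The operation $\oplus$ and the order $\leq$
apply to vectors and matrices entry by entry. For $\lambda \in \mathbb{R}$, the
\emph{scaling} $\lambda \otimes x$ is obtained by adding $\lambda$ to each
entry of $x$. If $Ax = \lambda \otimes x$, where $x \in \trop^n$ has at least
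one real entry, then $x$ is an \emph{eigenvector} of $A$ with
\emph{eigenvalue} $\lambda$.

The \emph{polytope} generated by $v_1, \dots, v_k \in \ft^n$ is the set $X$ of
all vectors $\bigoplus_j a_j \otimes v_j$ with $a_j \in \mathbb{R}$. (It
includes combinations of only some of the $v_j$, since a term with a
sufficiently negative coefficient has no effect.) The least number of vectors
which generate $X$ is its \emph{generator dimension}. A map between polytopes
is \emph{linear} if it preserves $\oplus$ and commutes with scaling, and
$\Aut(X)$ is the group of linear bijections from $X$ to itself.

For $x, y \in \ft^n$ we use the usual residuation bracket (see \cite{CGQ04}),
which is the real number
\[
\langle x | y \rangle = \max \{ \lambda \in \mathbb{R} : \lambda \otimes x \leq y \}
= \min_p \, (y_p - x_p).
\]
The inequality $\lambda \otimes x \leq y$ is equivalent to the equation
$(\lambda \otimes x) \oplus y = y$, so it is preserved by an automorphism and
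by its inverse. Thus, for $x, y \in X$, $f \in \Aut(X)$ and
$\lambda, \mu \in \mathbb{R}$, the two expressions for the bracket give
\begin{equation}\label{eq_bracket}
\langle f(x) | f(y) \rangle = \langle x | y \rangle
\quad \text{and} \quad
\langle \lambda \otimes x \, | \, \mu \otimes y \rangle
= \langle x | y \rangle - \lambda + \mu.
\end{equation}

Now let $E \in M_n(\ft)$ be idempotent. Its columns generate the \emph{column
space} $C(E) = \{Ex : x \in \ft^n\}$, every point of which is fixed by $E$. The
\emph{rank} of $E$ is the generator dimension of $C(E)$, and so is at most $n$.
The set
\[
M_E = \{A \in M_n(\ft) : EA = A = AE\}
\]
is a monoid with identity $E$, and $H_E$ is its group of units. Any subgroup of
$M_n(\ft)$ with identity $E$ is contained in $H_E$, so the groups $H_E$ are
exactly the maximal subgroups.

\section{Generators, heights and automorphisms}\label{sec_height}

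We begin with the uniqueness of minimal generating sets
\cite{BSS07,Wagneur91}. The argument is the standard one; compare
\cite[Lemma 2.2]{Shitov12}.

\begin{lemma}\label{lem_basis}
Let $X$ be a polytope of generator dimension $k$, generated by
$v_1, \dots, v_k$.
\begin{itemize}
\item[(i)] If $v_i = \bigoplus_j a_j \otimes v_j$, then $a_i = 0$.
\item[(ii)] If $u_1, \dots, u_k$ also generate $X$, then there are unique
$\sigma \in S_k$ and $\lambda_1, \dots, \lambda_k \in \mathbb{R}$ such that
$u_j = \lambda_j \otimes v_{\sigma(j)}$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The term $a_i \otimes v_i$ attains the maximum in some coordinate $p$, for
otherwise it could be deleted and the generator $v_i$ would be redundant. Hence
$a_i + (v_i)_p = (v_i)_p$.

(ii) Write $v_i = \bigoplus_t z_t$, where $z_t$ is a scaling of $u_t$, and
expand $z_t = \bigoplus_j a_{t,j} \otimes v_j$. By (i) we have $a_{t,i} = 0$
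for some $t$, and then $v_i \leq z_t \leq v_i$. So each $v_i$ is a scaling of
some $u_t$. Since $k$ is minimal, no two of the $v_i$ are scalings of each
other. The assignment $i \mapsto t$ is therefore a permutation, and we take
$\sigma$ to be its inverse. Uniqueness holds for the same reason.
\end{proof}

The next theorem shows that, for suitably scaled generators, the $k$ scalars
attached to an automorphism all coincide.

\begin{theorem}\label{thm_polytope}
Let $X \subseteq \ft^n$ be a polytope of generator dimension $k$. There are
generators $w_1, \dots, w_k$ of $X$ such that each $f \in \Aut(X)$ satisfies
\begin{equation}\label{eq_normal}
f(w_i) = \lambda \otimes w_{\sigma(i)} \qquad (1 \leq i \leq k)
\end{equation}
for a unique pair $(\lambda, \sigma) \in \mathbb{R} \times S_k$. The map
$f \mapsto (\lambda, \sigma)$ is an isomorphism from $\Aut(X)$ onto
$\mathbb{R} \times \Sigma$, for some subgroup $\Sigma$ of $S_k$.
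\end{theorem}

\begin{proof}
Fix generators $v_1, \dots, v_k$, and define the \emph{height} of $x \in X$ by
\begin{equation}\label{eq_height}
h(x) = \frac{1}{k} \sum_{j=1}^k \langle v_j | x \rangle.
\end{equation}
Since $h(\mu \otimes x) = \mu + h(x)$, each $v_i$ has a scaling $w_i$ of
height $0$.

Let $f \in \Aut(X)$. The vectors $f(v_j)$ generate $X$, so
$f(v_j) = \lambda_j \otimes v_{\sigma(j)}$ as in Lemma~\ref{lem_basis}(ii). By
\eqref{eq_bracket}, for every $x \in X$,
\[
\langle v_{\sigma(j)} | f(x) \rangle
= \lambda_j + \langle f(v_j) | f(x) \rangle
= \lambda_j + \langle v_j | x \rangle.
\]
Averaging over $j$, and writing $\lambda$ for the mean of the $\lambda_j$, we
obtain
\begin{equation}\label{eq_shift}
h(f(x)) = \lambda + h(x).
\end{equation}
So $f(w_i)$ is a scaling of $w_{\sigma(i)}$ and has height $\lambda$. This is
\eqref{eq_normal}.

The pair $(\lambda, \sigma)$ is unique by Lemma~\ref{lem_basis}(ii), and it
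determines $f$ because the $w_i$ generate $X$. Composing two maps of the form
\eqref{eq_normal} adds the scalars and composes the permutations, so we have an
embedding of $\Aut(X)$ in $\mathbb{R} \times S_k$. Scaling by any real number
is an automorphism, so the image contains $\mathbb{R} \times \{1\}$. It
therefore equals $\mathbb{R} \times \Sigma$, where $\Sigma$ is its projection
to $S_k$.
\end{proof}

\section{The $\GreenH$-class of an idempotent}\label{sec_main}

To pass from polytopes to matrices we need the following identification, which
is \cite[Theorem 3.4]{IJK12}. The familiar proof for an idempotent matrix over
a ring works here too.

\begin{lemma}\label{lem_aut}
Let $E \in M_n(\ft)$ be idempotent. The action $x \mapsto Ax$ gives an
isomorphism from $H_E$ onto $\Aut(C(E))$.
\end{lemma}

\begin{proof}
The action gives a homomorphism from $M_E$ to the monoid of linear maps
$C(E) \to C(E)$. It is injective, because $A \in M_E$ has columns $A_i = AE_i$.
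Given a linear map $f : C(E) \to C(E)$, let $A$ have columns $f(E_i)$. These
lie in $C(E)$, so $EA = A$. By linearity $Ax = f(Ex)$ for all $x \in \ft^n$, so
$A$ acts as $f$ on $C(E)$. In particular $AE_i = A_i$ for all $i$, that is,
$AE = A$. The homomorphism is thus an isomorphism of monoids, and it restricts
to an isomorphism of their groups of units.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
Let $H$ be a maximal subgroup of $M_n(\ft)$, whose identity element $E$ has
rank $k$. Then
\begin{itemize}
\item[(i)] $H \cong \Aut(C(E)) \cong \mathbb{R} \times \Sigma$ for some
$\Sigma \leq S_k \leq S_n$;
\item[(ii)] the elements of $H$ have a common eigenvector in $C(E)$;
\item[(iii)] the factor $\mathbb{R}$ consists of the matrices
$\lambda \otimes E$, and the factor $\Sigma$ consists of the elements of $H$
with eigenvalue $0$.
\end{itemize}
\end{theorem}

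\begin{proof}
(i) Combine Lemma~\ref{lem_aut} with Theorem~\ref{thm_polytope} for $X = C(E)$.

(ii) Put $w = w_1 \oplus \dots \oplus w_k$. If $A \in H$ corresponds to
$(\lambda, \sigma)$, then $Aw = \lambda \otimes w$ by \eqref{eq_normal}.

(iii) The matrix $\lambda \otimes E$ corresponds to $(\lambda, 1)$. It remains
to check that the eigenvalue $\lambda$ found in (ii) is the only eigenvalue of
$A$. If $x$ is an eigenvector with $Ax = \mu \otimes x$, then $x$ is a
combination of columns of $A$ and so lies in $C(E)$. Now \eqref{eq_shift} gives
$\mu = \lambda$.
\end{proof}

\section{Units and idempotents of full rank}\label{sec_full}

Recall that the units of $M_n(\trop)$ are the \emph{monomial} matrices, which
have exactly one real entry in every row and every column \cite{Butkovic10}.
We write $I$ for the identity matrix of $M_n(\trop)$, and $G_E$ for the group
of units commuting with $E$. The following is \cite[Theorem 7.3]{IJK12}, where
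it is proved topologically.

\begin{theorem}\label{thm_units}
If $E \in M_n(\ft)$ is an idempotent of rank $n$, then $G \mapsto EG$ is an
isomorphism from $G_E$ onto $H_E$.
\end{theorem}

\begin{proof}
Since $E$ is idempotent and commutes with $G_E$, the map is a homomorphism of
monoids from $G_E$ to $M_E$, and so its image lies in $H_E$. Let $A \in H_E$.
Its columns $AE_i$ generate $C(E)$ by Lemma~\ref{lem_aut}, so
Lemma~\ref{lem_basis}(ii) says that $A = EG$ for exactly one monomial matrix
$G$. We need only show that $GE = EG$.

Applying Lemma~\ref{lem_basis}(i) to $E_i = \bigoplus_j E_{j,i} \otimes E_j$
gives $E_{i,i} = 0$ for all $i$. Hence $I \leq E$, and
\[
GE \leq EGE = AE = A = EG.
\]
But the entries of $GE$ and of $EG$ have the same classical sum, namely the sum
of the entries of $E$ plus $n$ times the sum of the real entries of $G$. So
equality holds in every entry.
\end{proof}

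This allows us to state the results in the form given in
\cite[Theorems 7.4 and 7.8]{IJK12}.

\begin{corollary}\label{cor_full}
Let $E \in M_n(\ft)$ be an idempotent of rank $n$.
\begin{itemize}
\item[(i)] Each automorphism of $C(E)$ is the restriction of an automorphism of
$\ft^n$ which is affine in the classical sense.
\item[(ii)] The group $G_E$ is the direct product of
$\{\lambda \otimes I : \lambda \in \mathbb{R}\} \cong \mathbb{R}$ and
$\{G \in G_E : G \text{ has eigenvalue } 0\}$, and the latter embeds in $S_n$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{lem_aut} and Theorem~\ref{thm_units}, the automorphism sends
$x \in C(E)$ to $GEx = Gx$, for some $G \in G_E$. The unit $G$ acts on $\ft^n$
by permuting the coordinates and adding a constant vector.

(ii) Let $G \in G_E$. If $Gx = \mu \otimes x$ then $(EG)(Ex) = \mu \otimes Ex$.
Conversely, an eigenvector of $EG$ lies in $C(E)$, where $G$ and $EG$ agree. So
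$G$ and $EG$ have the same eigenvalues, and Theorem~\ref{thm_units} carries the
decomposition in Theorem~\ref{thm_main} to the one claimed.
\end{proof}

A polytope in $\ft^n$ is projective as a module if and only if it is the column
space of an idempotent of $M_n(\ft)$ \cite{IJK16}. Thus
Corollary~\ref{cor_full}(i) covers all projective polytopes of generator
dimension $n$ in $\ft^n$.

Finally, although we have had no need to reduce to full rank, it is easy to do
so. Let $E$ have rank $k$, and let $V$ be an $n \times k$ matrix whose columns
generate $C(E)$. Then $EV = V$, and $E = VW$ for some real $k \times n$ matrix
$W$. The matrix $F = WV$ satisfies $F^2 = WEV = F$, and $x \mapsto Wx$ is a
linear bijection from $C(E)$ onto $C(F)$, with inverse $y \mapsto Vy$. So $F$
is an idempotent of rank $k$ in $M_k(\ft)$, and $H_E \cong H_F \cong G_F$ by
Lemma~\ref{lem_aut} and Theorem~\ref{thm_units}.

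\end{document}
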